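\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Uniform limiting absorption principle for $\delta$-shell interactions]{Uniform limiting absorption principle and high energy resolvent bounds for Dirac operators with $\delta$-shell interactions}
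\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Dirac operators with non-critical electrostatic and Lorentz scalar $\delta$-shell interactions on a compact $C^2$-surface, the limiting absorption principle is shown at all energies except eigenvalues and thresholds. For a penetrable shell of arbitrary shape it is uniform at high energies if and only if the electrostatic strength is zero. In general the limit resolvent grows at most exponentially, and on the sphere this rate is attained for every non-zero electrostatic strength.
\end{abstract}

\maketitle

\section{Introduction}

A relativistic particle of spin $\frac12$ is described by the Dirac operator, and its long time behaviour is encoded in the boundary values of the resolvent on the continuous spectrum. Forces which act only in a thin layer are commonly idealized by potentials carried by a surface. This leads to the operators in $L^2(\R^3)^4$ with the formal expression
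\[
A_{\eta,\tau}=A_0+(\eta+\tau\beta)\delta_\Gamma,\qquad A_0=-i\alpha\cdot\nabla+\beta .
\]
Here $\Gamma$ is the boundary of a bounded $C^2$-domain, and $\eta,\tau\in\R$ are the strengths of the electrostatic and of the Lorentz scalar interaction.

Spherical shells go back to \cite{DES}, and general surfaces are treated in \cite{AMV,BEHL}. Two values of
\[
d:=\eta^2-\tau^2
\]
are special. For the critical value $d=4$, which is excluded throughout this paper, additional essential spectrum may appear \cite{BP}. For $d=-4$ the shell is impenetrable, and embedded eigenvalues accumulate at infinity. Resonances of impenetrable and of nearly impenetrable shells were studied recently in \cite{Du,Ex}.

Our starting point is the work of Behrndt, Holzmann, Mantile, and Posilicano. They showed in \cite[Theorem~3.6]{BHMP} that for $d\neq4$ and $w>\frac12$ the limits
\[
R_\lambda^\pm=\lim_{\eps\searrow0}\bigl(A_{\eta,\tau}-(\lambda\pm i\eps)\bigr)^{-1}:L^2_w(\R^3)^4\to L^2_{-w}(\R^3)^4
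\]
exist for $\lambda\ne\pm1$ outside an unspecified closed null set $\mathcal N$. From this they obtained completeness of the wave operators and a formula for the scattering matrix. Their theorem leaves room for singular continuous spectrum, and it gives no bound for $R^\pm_\lambda$.

We first show in Theorem~\ref{thm_LAP}, by a classical uniqueness argument, that $\mathcal N$ can be reduced to the eigenvalues. Our main concern is then the strongest form of the limiting absorption principle, in which the bound does not depend on the energy. For $d\neq\pm4$ and \emph{every} $C^2$-surface $\Gamma$ we prove in Theorem~\ref{thm_main} that
\[
\sup_{|\lambda|\ge2}\|R^\pm_\lambda\|_{w,-w}<\infty\quad\Longleftrightarrow\quad\eta=0,
\]
and that the same condition characterizes the local smoothing estimate for $e^{-itA_{\eta,\tau}}$ at high energies. No convexity or non-trapping condition is imposed. For all $d\ne\pm4$ we obtain in Theorem~\ref{thm_exp} the bound
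\[
\|R^\pm_\lambda\|_{w,-w}\le e^{C|\lambda|},\qquad |\lambda|\ge2 .
\]
By Theorem~\ref{thm_surface} the exponential rate is attained on the unit sphere for each such pair $(\eta,\tau)$ with $\eta\neq0$. The growth is caused by surface waves, which exist only at energies with $\eta(d-4)\lambda>0$. At the opposite end of the spectrum we prove the bound $C|\lambda|^{2/3}$ for convex shells with positive curvature, see Theorem~\ref{thm_uniform}.

We are not aware of earlier high energy bounds for $A_{\eta,\tau}$. The closest results concern the Helmholtz equation. Exponential bounds are due to Burq \cite{Bu98} for obstacles and to Bellassoued \cite{Bel} for transmission problems. Non-trapping bounds for transmission problems are proved in \cite{CPV} for strictly convex and in \cite{MoS} for star-shaped obstacles. Galkowski \cite{Ga} located the resonances of frequency dependent $\delta$-potentials on smooth strictly convex surfaces. Trapping by surface waves is known from elasticity \cite{SV}.

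Our Carleman estimate follows the pattern of \cite{DFLVW,LL}. For the uniform bound we use the contradiction argument with semiclassical measures from \cite{Bu02}; see \cite{GL,Mi} for such measures at boundaries and interfaces. The main step is Proposition~\ref{prop_pressure}: the pressure which a wave exerts on one side of the shell controls the pressure on the other side, even in glancing directions. For a scalar shell this implies that a trapped wave has no outermost point.

Section~\ref{sec_prel} contains known facts, an estimate far from the shell, and a model operator near it. Finite energies are treated in Section~\ref{sec_LAP}, and exponential bounds and surface waves in Section~\ref{sec_exp}. Section~\ref{sec_uniform} deals with high energies in the absence of surface waves. The results are combined in Section~\ref{sec_main}.

\subsection*{Notations}
The Hermitian $4\times4$ matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ anticommute and have square one, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for $L^2$-norms and inner products, with the region as a subscript if needed, and $\langle\cdot,\cdot\rangle$ for the inner product in $\mathbb C^4$. Further, $L^2_w=\langle x\rangle^{-w}L^2(\R^3)^4$, where always $w>\frac12$, and $\|\cdot\|_{w,-w}$ is the operator norm from $L^2_w$ to $L^2_{-w}$. Finally, $\BB_r=\{|x|<r\}$ and $\|u\|_{1,h}=\|u\|+h\|\nabla u\|$.

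\section{Preliminaries}\label{sec_prel}

In this section we state the facts taken from the literature and prepare the analysis far from the shell and near it.

\subsection{The operator and its resolvent}\label{sec_op}
Let $\Omega_-$ be a bounded $C^2$-domain, $\Gamma=\partial\Omega_-$, and $\Omega_+=\R^3\setminus\overline{\Omega_-}$. Let $n$ be the unit normal pointing into $\Omega_+$, and put $N=\alpha\cdot n$, $B=\eta+\tau\beta$, and $D=-i\alpha\cdot\nabla+\beta$. Unless stated otherwise, derivatives are taken in $\R^3\setminus\Gamma$. If $u,Du\in L^2$, then $u$ has traces $u^\pm\in H^{-1/2}(\Gamma)^4$ from $\Omega_\pm$, which are continuous in the graph norm. The operator $A=A_{\eta,\tau}$ acts as $D$ on those $u$ which satisfy
\begin{equation}\label{tc}
iN(u^+-u^-)=\tfrac12B(u^++u^-).
\end{equation}
For $d\ne4$ it is self-adjoint, its spectrum in $(-1,1)$ is finite, and $\dom A\subset H^1(\R^3\setminus\Gamma)^4$; see \cite[Proposition~3.1 and Remark~3.2]{BHMP}. By the closed graph theorem,
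\begin{equation}\label{ell}
\|\nabla u\|\le C(\|Au\|+\|u\|),\qquad u\in\dom A .
\end{equation}
For $d\neq-4$ each trace in \eqref{tc} determines the other \cite[Lemma~3.1]{BEHL}.

Let $R_z$ and $R_z^0$ be the resolvents of $A$ and $A_0$, let $\gamma_0u=\frac12(u^++u^-)$, and put $G_z=R^0_z\gamma_0^*$ and $M_z=\gamma_0G_z$. We use the following from \cite[Propositions~2.3, 2.6, 2.7, 3.1, and the proof of Proposition~3.4]{BHMP}. The operators
\[
R_z^0:L^2_w\to L^2_{-w},\quad G_z:H^{-1/2}(\Gamma)^4\to L^2_{-w},\quad M_z:H^{-1/2}(\Gamma)^4\to H^{-1/2}(\Gamma)^4
\]
extend norm continuously from either half plane to $\R\setminus\{-1,1\}$; the limits carry a superscript $\pm$. The operator $(BM_z)^2-d/4$ is compact. For non-real $z$ the operator $1+BM_z$ is invertible, and
\begin{equation}\label{krein}
R_z=R_z^0-G_z(1+BM_z)^{-1}BG_{\bar z}^* .
\end{equation}
We also use the free estimate $\sup_{|\lambda|\ge2}\|R^{0,\pm}_\lambda\|_{w,-w}<\infty$, see \cite{Ya}.

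Conjugation with $\alpha_1\alpha_2\alpha_3\beta$ turns $A_{\eta,\tau}$ into $-A_{-\eta,\tau}$, and $R_{\bar z}=R_z^*$. Hence in all high energy estimates it suffices to consider $R_\lambda^+$ for $\lambda\ge2$. Note also that \eqref{tc} does not change if the two sides of $\Gamma$ are exchanged and $n$ is replaced by $-n$.

\subsection{Outgoing solutions}
Fix $r_0\geq2$ with $\Gamma\subset\BB_{r_0-1}$.

\begin{lemma}\label{lem_out}
Let $|\lambda|>1$, $p=\sqrt{\lambda^2-1}$, and $u=R^{0,\pm}_\lambda F$, where $F\in H^{-1}(\R^3)^4$ is supported in $\BB_{r_0-1}$. Assume that $u$ is locally in $\dom A$ and put $f=(D-\lambda)u$. Then $\mathcal E(r)=\int_{|x|=r}|u|^2$ is non-increasing for $r>r_0-1$, and the following holds.
\begin{itemize}
\item[$(i)$] If $f=0$, then $u=0$ for $|x|>r_0$.
\item[$(ii)$] For $\lambda\ge2$, $K\ge4r_0$, and $r\ge2r_0$ one has
\[
\mathcal E(r)\le e^{C_K\lambda}|(f,u)|+3\cdot2^{-Kp}\|u\|^2_{\BB_{r_0}}.
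\]
\item[$(iii)$] For $\lambda\ge2$ and $r\ge10r_0$ one has $\mathcal E(r)\le 4|(f,u)|+3\cdot2^{-\lambda}\|u\|^2_{\BB_{r_0}}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|x|>r_0-1$ the function $u$ is an outgoing or an incoming solution of $(\Delta+p^2)u=0$. Expansion in spherical harmonics and the formula for the modulus of spherical Hankel functions \cite[\S10.49(iv)]{DLMF} give $\mathcal E(r)=\sum_\ell c_\ell m_\ell(pr)$ with $c_\ell\ge0$ and
\[
m_\ell(t)=\sum_{j=0}^\ell s_jt^{-2j},\qquad s_0=1,\quad\frac{s_{j+1}}{s_j}=\frac{2j+1}{2j+2}(\ell+j+1)(\ell-j).
\]
Thus $\mathcal E$ is non-increasing, and $\mathcal E(r_0)\le\|u\|^2_{\BB_{r_0}}$. The far field pattern satisfies $(\pm p\,\alpha\cdot\omega+\beta)u_\infty(\omega)=\lambda u_\infty(\omega)$ with a fixed sign, so that $\lambda\langle\alpha\cdot\omega\,u_\infty,u_\infty\rangle=\pm p|u_\infty|^2$. In Green's formula on a large ball the terms on $\Gamma$ cancel. Therefore $\sum c_\ell\le2|\lambda|p^{-1}|(f,u)|$, which proves $(i)$.

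Let $\lambda,K,r$ be as in $(ii)$. For $\ell\le Kp$ we have $m_\ell(pr)\le\sum_{j\le\ell}((K+1)/r)^{2j}$. This is at most $e^{C_K\lambda}$, and at most $\frac43$ if $r\ge2K+2$. For $\ell>Kp$ the numbers $a_j=s_j(pr_0)^{-2j}$ satisfy $a_{j+1}\ge6a_j$ for $j\le\ell/2$. Splitting the sum at $\lceil\ell/2\rceil$ gives
\[
m_\ell(pr)\le\sum_j4^{-j}a_j\le3\cdot2^{-\ell}m_\ell(pr_0).
\]
This proves $(ii)$, and $(iii)$ follows with $K=4r_0$.
\end{proof}

\subsection{A model operator near the shell}\label{sec_model}
Let $d\ne\pm4$, and let $y$ be the signed distance to $\Gamma$, positive in $\Omega_+$. It is of class $C^2$ near $\Gamma$. For a small $y_0>0$ we identify the \emph{collar} $\{|y|<y_0\}$ with $\Gamma\times(-y_0,y_0)$ by the $C^1$-map $(x,y)\mapsto x+yn(x)$. The Lebesgue measure and the product measure give equivalent norms. We fix $\chi\in C_0^\infty(-y_0,y_0)$ with $\chi=1$ near $0$.

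Let $S=\mathrm dn$ be the Weingarten map, so that $\nabla=n\partial_y+(1+yS)^{-1}\nabla_\Gamma$, and put
\[
D_\Gamma=-i\alpha\cdot\nabla_\Gamma+\tfrac i2(\tr S)N,\qquad L=-iN\partial_y+D_\Gamma .
\]
In the collar we then have
\begin{equation}\label{collar}
D=L+iy\,\alpha\cdot S\nabla_\Gamma+O(y^2)\nabla_\Gamma+O(1).
\end{equation}
The operator $D_\Gamma$ anticommutes with $\beta$ and, since $S$ is symmetric, with $N$. It is symmetric and elliptic with $C^1$ leading coefficients. Hence it is self-adjoint on $H^1(\Gamma)^4$, and $\|\nabla_\Gamma\phi\|\le C(\|D_\Gamma\phi\|+\|\phi\|)$. The same holds, with uniform constants, on the parallel $C^2$-surfaces $\{y=t\}$, $|t|\le y_0$.

The involution $-iN\beta$ commutes with $D_\Gamma$. Choose an orthonormal basis of its eigenspace for the eigenvalue $1$ consisting of eigenfunctions $\mathsf e_j$ of $D_\Gamma$. Use the pair $(\mathsf e_j,\beta\mathsf e_j)$ if the eigenvalue of $D_\Gamma$ is non-negative, and $(\beta\mathsf e_j,-\mathsf e_j)$ otherwise. These pairs form an orthonormal basis of $L^2(\Gamma)^4$, and on the $j$-th pair
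\[
D_\Gamma=k_j\sigma_3,\qquad-iN=J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\beta=\pm\sigma_1,\qquad 0\le k_j\to\infty .
\]
Thus $L$ with the condition \eqref{tc} is the orthogonal sum over $k=k_j$ of the self-adjoint \emph{fibres} $L_k=J\partial_y+k\sigma_3$. They are defined on those $v\in H^1(\R\setminus\{0\})^2$ whose limits $v^\pm=v(\pm0)$ satisfy
\[
v^+=\Theta v^-,\qquad\Theta=\frac{4-d+4\eta J\pm4\tau\sigma_3}{4+d},\qquad\det\Theta=1 .
\]
The sign in front of $\tau$ depends on $j$ and will play no role.

The essential spectrum of $L_k$ is $\{|\lambda|\ge k\}$, and it contains no eigenvalues. For $|\lambda|<k$ the equation $(J\partial_y+k\sigma_3-\lambda)v=0$ has the solutions
\begin{equation}\label{nurho}
e^{\mp\nu y}(1,\pm\rho)^\top,\qquad\nu=\sqrt{k^2-\lambda^2},\quad\rho=\sqrt{(k-\lambda)/(k+\lambda)} .
\end{equation}
Put $\mathcal D(\rho)=2\eta(1-\rho^2)+(4-d)\rho$. If $v^+=\Theta v^-$, then
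\[
v_2^+-\rho v_1^+=-\frac{2\mathcal D(\rho)}{4+d}v_1^-+(\Theta_{22}-\rho\Theta_{12})(v_2^-+\rho v_1^-),
\]
and consequently
\begin{equation}\label{lop}
|\mathcal D(\rho)|\,|v^\pm|\le C\bigl(|v_2^+-\rho v_1^+|+|v_2^-+\rho v_1^-|\bigr),\qquad0<\rho\le1 .
\end{equation}
Moreover, $\lambda\in(-k,k)$ is an eigenvalue if and only if $\mathcal D(\rho)=0$, that is,
\begin{equation}\label{disp}
4\eta\lambda=(d-4)\sqrt{k^2-\lambda^2}.
\end{equation}
The corresponding eigenfunctions are the surface waves.

\section{The limiting absorption principle at finite energies}\label{sec_LAP}

In this section we identify the exceptional set. Absence of embedded eigenvalues for connected $\Omega_+$ is known from \cite[Theorem~3.7]{AMV} and \cite[Proposition~3.3]{BHMP}.

\begin{theorem}\label{thm_LAP}
Let $d\ne4$. Then $R_z:L^2_w\to L^2_{-w}$ and $(1+BM_z)^{-1}$ extend norm continuously from either half plane to $\R\setminus(\sigma_{\rm p}(A)\cup\{-1,1\})$, and $A$ has no singular continuous spectrum. If $d\neq-4$, then $\sigma_{\rm p}(A)\subset[-1,1]$.
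\end{theorem}

\begin{proof}
It suffices to consider $|\lambda|>1$. Compactness is preserved by norm limits, so the product of the commuting operators $1+BM^\pm_\lambda$ and $1-BM_\lambda^\pm$ is a compact perturbation of $1-d/4\ne0$. Hence $1+BM_\lambda^\pm$ is Fredholm, and its index is zero by continuity.

Let $\phi\ne0$ be in its kernel and put $u=G^\pm_\lambda\phi$. As distributions on $\R^3$ we have $(D-\lambda)u=\gamma_0^*\phi$. Thus $u\neq0$ and $\phi=-iN(u^+-u^-)$. By continuity of the traces, $\gamma_0u=M^\pm_\lambda\phi$. Hence $u$ satisfies \eqref{tc} and is locally in $\dom A$. By Lemma~\ref{lem_out}~$(i)$ it has compact support, so $\lambda\in\sigma_{\rm p}(A)$. Now \eqref{krein} gives the first assertion. The set of energies at which $1+BM_\lambda^\pm$ is not invertible is relatively closed and countable, so Stone's formula excludes singular continuous spectrum.

Let $d\ne-4$. The function $u$ is analytic off $\Gamma$ and vanishes in the unbounded component of $\R^3\setminus\Gamma$. If it vanishes on one side of a component of $\Gamma$, then both traces are zero there. It then solves the free equation across this component and vanishes on the other side too. Hence $u=0$, a contradiction. The limits therefore exist for all $|\lambda|>1$, and no such $\lambda$ is an eigenvalue.
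\end{proof}

\begin{remark}
In \cite[Theorems~3.6 and~4.4]{BHMP} one may thus take $\mathcal N=\sigma_{\rm p}(A)\setminus\{-1,1\}$. Together with \cite[Theorem~4.1]{BHMP} this gives asymptotic completeness for the pair $(A,A_0)$.
\end{remark}

From now on $d\neq\pm4$. By \eqref{krein}, Lemma~\ref{lem_out} applies to $u=R^+_\lambda f$ if $\supp f\subset\BB_{r_0-1}$. Let $\mathcal C(\lambda)$ be the best constant in $\|R^+_\lambda f\|_{\BB_{r_0}}\le\mathcal C(\lambda)\|f\|$ for such $f$. For $\chi_1\in C_0^\infty(\BB_{r_0-1})$ equal to one near $\Gamma$ we have
\begin{align*}
R_z&=(1-\chi_1)R_z^0+R_z(\chi_1+[D,\chi_1]R^0_z),\\
(1-\chi_1)R_z&=R_z^0(1-\chi_1-[D,\chi_1]R_z).
\end{align*}
Together with the free estimate these identities give
\begin{equation}\label{cutoff}
\|R^\pm_\lambda\|_{w,-w}\le C(1+\mathcal C(\lambda)),\qquad\lambda\ge2 .
\end{equation}

\section{Exponential bounds and surface waves}\label{sec_exp}

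In this section we determine the fastest possible growth of the limit resolvent. We begin with a Carleman estimate across the shell.

\begin{proposition}\label{prop_carleman}
There are $b,y_1,C>0$ with $by_1\le\frac12$ such that, with $\varphi=y+by^2/2$,
\[
\sqrt s\,\|e^{s\varphi}u\|\le C\|e^{s\varphi}(D-\lambda)u\|
\]
for all $\lambda\ge2$, $s\ge C\lambda$, and all $u\in\dom A$ supported in $\{|y|<y_1\}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $b\ge1$ and $s\ge\max\{b,C_0\lambda\}$, and let $v\in\dom L_k$ be supported in $|y|\le1/(2b)$. We show that
\begin{equation}\label{fibre_carleman}
\sqrt{b/s}\,(s+k)\|e^{s\varphi}v\|\le C\|e^{s\varphi}(L_k-\lambda)v\|,
\end{equation}
where $C_0\geq16$ and $C$ depend only on $\eta,\tau$. The function $z=e^{s\varphi}v$ satisfies $z'=(s\varphi'-\lambda J-k\sigma_1)z+F$, where $\|F\|$ is the norm on the right of \eqref{fibre_carleman}.

If $k\le s/8$, then $\frac12(|z|^2)'\ge\frac s4|z|^2-|F||z|$. Integration over the half-lines gives
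\[
\tfrac12|z^+|^2+\tfrac s4\|z\|^2_{\R_+}\le\|F\|\|z\|,\qquad\tfrac s4\|z\|^2_{\R_-}\le\tfrac12|z^-|^2+\|F\|\|z\| .
\]
Since $z^-=\Theta^{-1}z^+$, we obtain $s\|z\|\le C\|F\|$, and \eqref{fibre_carleman} follows.

Let $k>s/8$. For large $C_0$ the number $\rho$ in \eqref{nurho} is close to $1$, so $|\mathcal D(\rho)|\ge|4-d|/2$. The functions $z_a=z_2-\rho z_1$ and $z_c=z_2+\rho z_1$ satisfy
\[
z_a'=(s+\nu+sby)z_a+O(|F|),\qquad z_c'=(s-\nu+sby)z_c+O(|F|).
\]
We apply to them the identity
\begin{equation}\label{scalar}
\|f'-(t+sby)f\|_{\R_\pm}^2=\|f'\|_{\R_\pm}^2+\|(t+sby)f\|_{\R_\pm}^2+sb\|f\|_{\R_\pm}^2\pm t|f^\pm|^2 .
\end{equation}
On a half-line with $\pm t\ge0$ the right side dominates a fixed multiple of $(|t|+\sqrt{sb})|f^\pm|^2$, because $|f^\pm|^2\le2\|f\|_{\R_\pm}\|f'\|_{\R_\pm}$. Put $r=|s-\nu|+\sqrt{sb}\le2(s+\nu)$. Then $r|z_a^+|^2$ and one of $r|z_c^\pm|^2$ are at most $C\|F\|^2$. Using the invertibility of $\Theta$ in one case and \eqref{lop} in the other, we get $r|z^\pm|^2\le C\|F\|^2$ for both signs. Now \eqref{scalar} on both half-lines yields
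\[
r(s+\nu)\|z_a\|^2+\|(s-\nu+sby)z_c\|^2+sb\|z_c\|^2\le C\|F\|^2 .
\]
Distinguishing $\nu\le3s$ and $\nu>3s$, one sees that $|s-\nu+sby|+\sqrt{sb}$ is at least a fixed multiple of $\sqrt{b/s}\,(s+k)$ for $|y|\le1/(2b)$. In particular this holds for $r$, and \eqref{fibre_carleman} follows.

\emph{Step 2.} Let $y_1=\min\{y_0/2,1/(2b)\}$. Summing over the fibres we find
\[
\sqrt{sb}\,\|e^{s\varphi}u\|+\sqrt{b/s}\,\|e^{s\varphi}\nabla_\Gamma u\|\le C\|e^{s\varphi}(L-\lambda)u\|
\]
with $C$ independent of $b$. If $u$ is supported in $|y|<s^{-1/2}$ and $b$ is large, then \eqref{collar} allows us to replace $L$ by $D$. If $u$ is supported in $|y-t|<s^{-1/2}\le|t|$, the same argument applies with the tangential operator of the surface $\{y=t\}$; the components of $u$ vanish at $y=0$ and so belong to $\dom L_k$. In both cases $sb\|e^{s\varphi}u\|^2\le C\|e^{s\varphi}(D-\lambda)u\|^2$.

For general $u$ apply this to $\vartheta(\sqrt sy-l)u$, $l\in\mathbb Z$, where $\vartheta\in C_0^\infty(-1,1)$ and $\sum_l\vartheta(\cdot-l)^2=1$. The commutators contribute at most $Cs\|e^{s\varphi}u\|^2$ to the sum, which is absorbed for large $b$.
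\end{proof}

\begin{theorem}\label{thm_exp}
Let $d\ne\pm4$. Then there is $C>0$ such that $\|R_\lambda^\pm\|_{w,-w}\le e^{C|\lambda|}$ for all $|\lambda|\ge2$.
\end{theorem}

\begin{proof}
Call a quantity negligible if it is $O(e^{-K\lambda})$ for every $K$. If the claim fails, then Theorem~\ref{thm_LAP} and \eqref{cutoff} give a sequence $\lambda\to\infty$ and $u=R_\lambda^+f$ such that $\supp f\subset\BB_{r_0-1}$, $\|u\|_{\BB_{r_0}}=1$, and $\|f\|$ is negligible. By Lemma~\ref{lem_out}, $u$ is bounded in $L^2_{\rm loc}$ and negligible in $L^2(\{2r_0<|x|<3r_0\})$.

The function $e^{pt}(u-R_\lambda^{0,+}f)(x)$ is harmonic in $\R\times(\R^3\setminus\Gamma)$. By the three balls inequality, if $u$ is negligible on a ball in a component of $\R^3\setminus\Gamma$, then it is negligible on all compact subsets of that component.

Suppose that this holds on one side of a component of $\Gamma$, say for $y>0$. Near this component we apply Proposition~\ref{prop_carleman} with $s=K\lambda$ to $u$ times a cutoff in $y$ which equals one for $|y|\le y_1/2$. Since $\varphi'\ge\frac12$, the norm of $u$ on $|y|<y_1/4$ is at most $Ce^{-K\lambda y_1/8}$ plus a negligible term. As $K$ is arbitrary, it is negligible. After finitely many steps $u$ is negligible on $\BB_{r_0}$, a contradiction.
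\end{proof}

Next we show that the surface waves of the model operator persist on every $C^2$-surface.

\begin{theorem}\label{thm_surface}
Let $d\neq\pm4$ and $\eta\ne0$. Then there is a sequence of energies with $\eta(d-4)\lambda\to+\infty$ along which the following holds.
\begin{itemize}
\item[$(i)$] $\|R^\pm_\lambda\|_{w,-w}\to\infty$.
\item[$(ii)$] If $\Gamma$ is the unit sphere, then $\|R^\pm_\lambda\|_{w,-w}\ge e^{c_0|\lambda|}$ for some $c_0>0$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\eta(d-4)>0$. By \eqref{disp} there is $c\in(0,1)$ such that for $k>0$ the only eigenvalue of $L_k$ is $ck$. It is simple, and the normalized eigenfunction is bounded by $C\sqrt k\exp(-\sqrt{1-c^2}\,k|y|)$. Let $\Phi_j$ be the resulting eigenfunction of $L$ in the $j$-th fibre.

$(i)$ Put $h=1/(ck_j)$ and let $j\to\infty$. Let $P$ be the orthogonal projection in $L^2(\Gamma\times\R)^4$ onto the span of the $\Phi_l$ with $|hck_l-1|\le\frac12$. Let $Q$ be the orthogonal projection in $L^2(\R^3)^4$ onto the finite dimensional space $\mathcal V=\chi(y)\ran P\subset\dom A$. Call a sequence of functions $r$ on the collar \emph{thin} if
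\[
\|r(\cdot,y)\|_\Gamma\le Ch^{-1/2}e^{-c_1|y|/h}\quad\text{for some }C,c_1>0 .
\]
If $\Phi\in\ran P$ is a bounded sequence, then $\Phi$ and $h\nabla_\Gamma\Phi$ are thin. By \eqref{collar} so is $A\chi\Phi-\chi L\Phi$. Bounded sequences in $\mathcal V$ are thin as well.

In particular $(A-1/h)\chi\Phi_j=O(1)$. Hence the symmetric operator $QA|_{\mathcal V}$ has an eigenvalue $\lambda=1/h+O(1)$, with a normalized eigenvector $\chi\Phi$. Since $\chi L\Phi\in\mathcal V$, the residual
\[
r=(A-\lambda)\chi\Phi=(1-Q)(A\chi\Phi-\chi L\Phi)
\]
is thin and orthogonal to $\mathcal V$.

Suppose that $\|R^-_\lambda\|_{w,-w}$ is bounded along a subsequence. Let $u$ be $R^-_\lambda\chi\Phi$ times a fixed cutoff which equals one on the collar. Then $\|u\|+\|(A-1/h)u\|=O(1)$ and $(r,u)=1$. By \eqref{ell} and \eqref{collar}, the function $u^\circ=\chi(y/\sqrt h)u$ satisfies $(hL-1)u^\circ=O(\sqrt h)$.

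For all $K,\delta>0$ there is $C$ such that
\[
\|v\|_{(-K,K)}\le\delta\|v\|+C\|(L_k-1)v\|,\qquad k\ge0,\ v\in\dom L_k,
\]
provided that $v$ is orthogonal to the eigenfunction whenever $|ck-1|\le\frac12$. For $ck\ge2$ this holds because $1$ has distance at least one from $\sigma(L_k)$. For bounded $k$, a sequence of counterexamples with $\|v\|_{(-K,K)}=1$ would be bounded in $H^1(\R\setminus\{0\})^2$. A weak limit would be an eigenfunction with eigenvalue $1$. This forces $ck\to1$ and contradicts the orthogonality.

Rescaling $y$ by $h$ and summing over the fibres, we find $\|(1-P)u^\circ\|_{\{|y|<Kh\}}\to0$ for every $K$. Therefore
\[
1=(r,u-\chi Pu^\circ)\le o(1)+Ce^{-c_1K},
\]
which is false for large $K$.

$(ii)$ On the unit sphere, after multiplication by $1+y$, the operator $D$ acts in the $j$-th fibre exactly as $J\partial_y+k(1+y)^{-1}\sigma_3\pm\sigma_1$ with $k=k_j$. Put $\delta=\min\{c,1-c\}/12$. Let $T$ be this operator on $\dom L_k$, with $(1+y)^{-1}$ replaced by $1$ for $|y|>\delta$. For large $k$ we have $\|T-L_k\|\le3\delta k$. So $T$ has an eigenvalue $\lambda$ with $|\lambda-ck|\le3\delta k$ and a normalized eigenfunction $v$.

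If $z\in H^1(\R)^2$ and $z(0)=0$, then $\|L_kz\|\ge k\|z\|$, and hence $\|(T-\lambda)z\|\ge6\delta k\|z\|$. Take $z=(e^\varphi-1)v$ with $\varphi=3\delta k\min\{|y|,\delta\}$. This gives $2\|(e^\varphi-1)v\|\le\|e^\varphi v\|$, so $\|e^\varphi v\|\le2$. Cutting off $v$ in $\delta/2<|y|<\delta$ we obtain $u\in\dom A$, supported in $\BB_2$, with $\|u\|\to1$ and $\|(A-\lambda)u\|\le Ce^{-\delta^2k}$. The claim follows from $u=R^\pm_\lambda(A-\lambda)u$.
\end{proof}

\section{High energy bounds in the absence of surface waves}\label{sec_uniform}

In this section $\lambda=1/h\to+\infty$ along a sequence, and we are in one of two situations.
\begin{itemize}
\item[(S)] $\eta=0$. We put $\theta=1$.
\item[(C)] $\eta(d-4)<0$, and $\Omega_-$ is convex with positive principal curvatures. We put $\theta=h^{1/3}$.
\end{itemize}
For a function $u$, let $\hat u$ be equal to $\theta^{-1}u$ in $\Omega_+$ and to $u$ in $\Omega_-$. In case (S) all hats may be ignored. A \emph{quasimode} is a sequence $u\in\dom A$, supported in a fixed ball, with $\|\hat u\|=O(1)$ and $\|(D-\lambda)\hat u\|\to0$. Our aim is to show that $\hat u\to0$.

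\subsection{Estimates for the traces}
Let $\psi\in\dom A$ be a sequence supported in the collar with $\|\psi\|+\|(A-\lambda)\psi\|=O(1)$. By \eqref{ell}, $h\|\nabla\psi\|\le C\|\psi\|+o(1)$. With $\Xi=-ih\nabla_\Gamma$, formula \eqref{collar} gives
\begin{equation}\label{g}
g:=(hL-1)\psi=y\,\alpha\cdot S\Xi\psi+O(y^2)\Xi\psi+O(h)\psi+h(D-\lambda)\psi .
\end{equation}
We write $(v_1,v_2)$ and $(g_1,g_2)$ for the components of $\psi$ and $g$ in the $j$-th fibre, and now put $k=hk_j$. Sums run over $j$. Then
\begin{equation}\label{system}
hv_2'+(k-1)v_1=g_1,\qquad-hv_1'-(k+1)v_2=g_2 .
\end{equation}
For $k$ close to $1$ we put $y=h^{2/3}Y$, $k-1=h^{2/3}E$, and $V(Y)=(h^{1/3}v_1(y),v_2(y))$. Then $\|V_1\|=\|v_1\|$ and
\begin{equation}\label{airy_system}
V_2'+EV_1=h^{-1/3}g_1(y),\qquad V_1'+(k+1)V_2=-g_2(y).
\end{equation}
For a system of this form, on a bounded interval on either side of $0$, the $H^1$-norm of $V$ is controlled by the $L^2$-norms of $V_1$ and of the right sides. Indeed, the first equation controls $V_2'$, and the second controls the integral of $V_2$ against a test function.

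We define the \emph{pressures}
\[
\fp_\pm(\psi)=((1-hD_\Gamma)\psi^\pm,\psi^\pm)_\Gamma=\sum\bigl[(1-k)|v_1^\pm|^2+(1+k)|v_2^\pm|^2\bigr],
\]
and the non-negative quantities
\begin{align*}
\fq_\pm&=\sum\bigl[\max\{|k-1|,h^{2/3}\}|v_1^\pm|^2+(1+k)|v_2^\pm|^2\bigr],\\
Z_\pm&=\sum_{k\ge1-h^{2/3}}\max\{k-1,h^{2/3}\}|v_1^\pm|^2 .
\end{align*}
Termwise comparison shows that
\begin{equation}\label{pqZ}
\tfrac13h^{2/3}\sum(1+k)|v^\pm|^2\le\fq_\pm\le\fp_\pm(\psi)+2Z_\pm .
\end{equation}
For a $C^1$-extension $\tilde n$ of $n$ and $F=(D-\lambda)\psi$ we have the Rellich identity
\begin{multline}\label{rellich}
\mp\fp_\pm(\psi)\pm h(\beta\psi^\pm,\psi^\pm)_\Gamma\\
=h\re\int_{\Omega_\pm}\Bigl[\sum_{l,m}\partial_l\tilde n_m\langle-i\alpha_l\partial_m\psi,\psi\rangle-\langle F,2\tilde n\cdot\nabla\psi+(\operatorname{div}\tilde n)\psi\rangle\Bigr].
\end{multline}
To see this for $\psi$ smooth on $\overline{\Omega_\pm}$, put $T_{lm}=\re\langle-i\alpha_l\partial_m\psi-\delta_{lm}F,\psi\rangle$. Then $\sum_l\partial_lT_{lm}=-2\re\langle F,\partial_m\psi\rangle$, and \eqref{rellich} is the divergence theorem for $T\tilde n$. It extends to $H^1(\Omega_\pm)^4$ by density.

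\begin{lemma}\label{lem_trace}
For $\psi$ as above the following holds.
\begin{itemize}
\item[$(i)$] For $K\ge1$, and with $C$ independent of $K$ and $\psi$,
\[
\theta^{-2}\sum_{k-1>Kh^{2/3}}(k-1)|v_1^\pm|^2\le CK^{-1/2}\|\psi\|^2+o(1).
\]
\item[$(ii)$] $h\sum(1+k)|v^\pm|^2=O(h^{1/3}\theta^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Take $\nu$ and $\rho$ from \eqref{nurho} with $\lambda=1$. By \eqref{system},
\[
h(v_2\mp\rho v_1)'=\pm\nu(v_2\mp\rho v_1)+O(|g_1|+|g_2|).
\]
So the right side of \eqref{lop} is at most $Ch^{-1}\int e^{-\nu|y|/h}(|g_1|+|g_2|)\dd y$. In case (S) we have $|\mathcal D(\rho)|\ge4\rho$, and in case (C) the function $|\mathcal D|$ has a positive lower bound on $[0,1]$. In both cases $\theta^{-2}|\mathcal D(\rho)|^{-2}\le Ch^{-2/3}$. By the Cauchy--Schwarz inequality the $j$-th term is at most
\[
Ch^{-2/3}(k-1)\Bigl(\frac h{\nu^3}+\frac{h^{3/4}}\nu\Bigr)\int\frac{|g_1|^2+|g_2|^2}{(|y|+h^{7/8})^2}\dd y .
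\]
Since $k-1\le\min\{\nu,\nu^2\}$ and $\nu\ge K^{1/2}h^{1/3}$, the prefactor is at most $C(K^{-1/2}+h^{1/12})$. By \eqref{g} the integrals add up to at most $C\|\psi\|^2+o(1)$.

$(ii)$ By \eqref{g} we have $\|g\|_{\{|y|<h^{2/3}\}}=O(h^{2/3})$. Hence \eqref{airy_system} gives $\sum_{|E|\le1}|V_1^\pm|^2=O(1)$, and with $(i)$ we get $Z_\pm=O(1)$. The identity \eqref{rellich} and the trace inequality $h\|\psi^\pm\|^2_\Gamma\le C\|\psi\|_{1,h}^2$ give $\fp_\pm(\psi)=O(1)$. Thus $\fq_\pm=O(1)$, and in case (S) the claim follows from \eqref{pqZ}. In case (C) we have $\Theta_{21}\ne0$, so $|v_1^\pm|\le C(|v_2^+|+|v_2^-|)$. Then $\sum(1+k)|v^\pm|^2\le C(\fq_++\fq_-)=O(1)$, which is the claim.
\end{proof}

Let $u$ be a quasimode, and apply $(ii)$ to $\psi=\chi(y)u$. The function with components $\chi(y)e^{-(1+k)|y|/h}v^\pm$ for $\pm y>0$ has the same traces as $u$, and its norm $\|\cdot\|_{1,h}$ is $O(h^{1/6}\theta)$. Subtracting it we find $u^0_\pm\in H^1_0(\Omega_\pm)^4$ with
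\begin{equation}\label{H10}
\|\hat u-u_+^0-u_-^0\|_{1,h}\to0,\qquad h\|\hat u^\pm\|^2_\Gamma\to0 .
\end{equation}
Extended by zero, these functions satisfy $(hD-1)u^0_\pm\to0$ in $L^2(\R^3)^4$. By Fourier transformation, the part of $u^0_\pm$ with frequencies above $2/h$ tends to zero in the norm $\|\cdot\|_{1,h}$. Therefore
\begin{equation}\label{osc}
u^0_\pm\text{ and }h\nabla u_\pm^0\text{ are, up to $o(1)$ in $L^2$, bounded in }(H^1(\R^3),\|\cdot\|_{1,h}).
\end{equation}

\subsection{Semiclassical measures}
Fix a quasimode $u$ and a point of $\Gamma$. Choose Cartesian coordinates $x=(x',x_3)$ centred at this point such that locally $\Omega_\pm=\{\pm(x_3-q(x'))>0\}$, where $q\in C^2_0(\R^2)$ and $\nabla q(0)=0$. The $\alpha_l$ now refer to these coordinates. Let $\tilde n(x')$ be the upward unit normal of the graph. We use the variables $X=(x',x_3-q(x'))$. Their dual variables are $(\zeta,\xi_3)$ with $\zeta=\xi'+\xi_3\nabla q$, where $\xi$ is dual to $x$. Put $\xi_n=\tilde n\cdot\xi$, and let $\cH=\xi\cdot\nabla_x$ be the generator of the free flow $(x,\xi)\mapsto(x+t\xi,\xi)$. Then
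\[
\cH X_3=\sqrt{1+|\nabla q|^2}\,\xi_n,\qquad\cH\zeta=\xi_3q''\xi' .
\]
We call $(x,\xi)$ \emph{glancing} if $x\in\Gamma$, $|\xi|=1$, and $\xi_n=0$. At such points $\cH\xi_n=\xi\cdot S\xi$.

The unitary $C^1$-matrix $\cR=(1+(\alpha\cdot\tilde n)\alpha_3)/\sqrt{2+2\tilde n_3}$ commutes with $\beta$ and satisfies $\cR^*(\alpha\cdot\tilde n)\cR=\alpha_3$. It turns \eqref{tc} into a condition with constant coefficients. The coefficients of $\tilde D=\cR^*D\cR$ depend only on $X'$. They are continuous, and the leading ones are $C^1$. The principal symbol is $\mathsf b=\cR^*(\alpha\cdot\xi)\cR$.

Let $\tilde u=\cR^*\chi_0\hat u$, regarded as a function of $X$, where the cutoff $\chi_0$ is supported in the chart and in the collar and equals one near $0$. Along a subsequence the restrictions of $\tilde u$ to $\pm X_3>0$, extended by zero, have non-negative matrix valued semiclassical measures $\mathbf m^\pm$; see \cite[Chapter~5]{Zw}. We put $\mu^\pm=\tr\mathbf m^\pm$ and $\mu=\mu^++\mu^-$, and use these measures only where $\chi_0=1$.

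A \emph{tangential symbol} is a real $C_0^\infty$-function $a(X,\zeta)$ supported over the interior of $\{\chi_0=1\}$. We put $\Op(a)=a(X,-ih\nabla_{X'})$. This operator has the form $f\mapsto\int\check a(X,t)f(X'+ht,X_3)\dd t$ with $\check a$ rapidly decreasing in $t$. Hence, in operator norm,
\begin{equation}\label{comm}
[\mathsf c,\Op(a)]=o(1),\qquad h^{-1}[\mathsf c,\Op(a)]=i\nabla_{X'}\mathsf c\cdot\Op(\nabla_\zeta a)+o(1),
\end{equation}
if $\mathsf c$, respectively $\nabla\mathsf c$, is bounded and uniformly continuous.

Let $Q_1,Q_2$ be finite sums of terms $\mathsf c(X)\Op(a)$ and $\mathsf c(X)\Op(a)h\partial_{X_l}$ with continuous matrices $\mathsf c$, and let $\mathsf q_1,\mathsf q_2$ be their symbols. Then
\begin{equation}\label{rule}
(Q_1\tilde u,Q_2\tilde u)_{\{\pm X_3>0\}}\to\int\tr(\mathsf q_2^*\mathsf q_1\dd\mathbf m^\pm).
\end{equation}
Indeed, by \eqref{H10} we may replace $\hat u$ by $u^0_\pm$. Property \eqref{osc} survives the change of variables and the multiplication by $\cR^*\chi_0$, so we may insert a frequency cutoff. After approximating $\mathsf c$ by smooth matrices, \eqref{rule} is the definition of $\mathbf m^\pm$.

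For the same reason the projection of $\mu$ to $x$-space is the weak limit of $|\hat u|^2\mathrm dx$. From $(h\tilde D-1)\tilde u\to0$ we get $\mathsf b\mathbf m^\pm=\mathbf m^\pm\mathsf b=\mathbf m^\pm$. Since $\mathsf b^2=|\xi|^2$, it follows that $|\xi|=1$ on $\supp\mu$, and that for every first order derivative $\partial$ in phase space
\begin{equation}\label{trace}
\tr(\partial\mathsf b\,\mathbf m^\pm)=\tfrac12\partial(|\xi|^2)\,\mu^\pm .
\end{equation}
We define $P^\pm(a)=\mp\int\cH(a\xi_n)\dd\mu^\pm$.

\begin{lemma}\label{lem_measure}
Let $a$ be a tangential symbol and $\psi=\cR\Op(a)\cR^*\chi_0u$.
\begin{itemize}
\item[$(i)$] One has $\psi\in\dom A$ and $\|\hat\psi\|_{1,h}+\|(D-\lambda)\hat\psi\|=O(1)$. Moreover, $\|\hat\psi\|^2\to\int a^2\dd\mu$ and $\fp_\pm(\hat\psi)\to P^\pm(a^2)$.
\item[$(ii)$] $\int\cH a\dd\mu=0$ in case {\rm(S)}, and $\int\cH a\dd\mu^-=0$ in case {\rm(C)}.
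\item[$(iii)$] The part of $\mu$ over $\Gamma$ is carried by the glancing points.
\item[$(iv)$] Let $\mathcal U$ be an open set in $(X,\zeta)$-space. If $\int\cH a\dd\mu=P^\pm(a^2)=0$ for all $a$ supported in $\mathcal U$, then $\mu$ is invariant under the free flow over $\mathcal U$. Away from $\Gamma$ this is always the case.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The operator $\Op(a)$ is scalar and acts in the planes $X_3=\mathrm{const}$, so it preserves the transformed transmission condition. By \eqref{comm},
\[
\cR^*(D-\lambda)\hat\psi=[\tilde D,\Op(a)]\tilde u+o(1)=Q\tilde u+o(1),
\]
where $Q$ is as in \eqref{rule} and has the symbol $-i\{\mathsf b,a\}$. By \eqref{trace}, $\tr(\{\mathsf b,a\}\mathbf m^\pm)=(\cH a)\mu^\pm$. We apply \eqref{rellich} to $\hat\psi$. The term with $\beta$ tends to zero by \eqref{H10}, and the right side tends to $\int(a^2\cH\xi_n+2a\xi_n\cH a)\dd\mu^\pm$.

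$(ii)$ Pass to the limit in $((A-\lambda)\psi,u)=(\psi,(A-\lambda)u)=o(1)$.

$(iii)$ By $(i)$, $P^\pm(a^2)$ depends only on the restriction of $a$ to $X_3=0$. Comparing $a$ with $a\sqrt{1+X_3\chi(X_3/\eps)}$ we get $P^\pm(a^2X_3\chi(X_3/\eps))=0$. As $\eps\to0$, dominated convergence gives $\int_{X_3=0}a^2\xi_n\cH X_3\dd\mu^\pm=0$.

$(iv)$ By polarization and approximation, $\int\cH(a_0+a_1\xi_n)\dd\mu=0$ for all $a_0,a_1\in C_0^1(\mathcal U)$. The vector $\xi-\xi_n\tilde n$ is a $C^1$-function of $(X,\zeta)$. On $|\xi|=1$ every polynomial $f(x,\xi)$ therefore equals $f_0+f_1\xi_n$ with $C^1$-functions $f_l(X,\zeta)$. Thus $\int\cH(af)\dd\mu=0$ for polynomials $f$, and by density for all $f\in C^1$. This is the invariance. If $a$ is supported away from $\Gamma$, then $\psi$ has zero traces, and the proof of $(ii)$ applies to $\hat\psi$ and $\hat u$.
\end{proof}

\subsection{Comparison of the pressures}
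The fibres with $k$ close to $1$ are handled by the following lemma.

\begin{lemma}\label{lem_airy}
Let $\mathcal I$ be the set of the values $\xi\cdot S\xi$ for unit tangent vectors $\xi$ of $\Gamma$. For $K,\delta>0$ there are $Y_0,C>0$ such that, with norms in $L^2(-Y_0,Y_0)$,
\[
|V_1^+|^2\le\delta\|V_1\|^2+C\|V_2'+(E-\kappa Y)V_1\|^2+C\|V_1'+mV_2\|^2
\]
for all $|E|\le K$, $\kappa\in\mathcal I$, $m\in[1,3]$, and $V\in H^1((-Y_0,Y_0)\setminus\{0\})^2$. In case {\rm(S)} it is assumed here that $V^+=\Theta V^-$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $Y_0\to\infty$, $|V_1^+|=1$, and $\|V_1\|^2\le1/\delta$, along which the last two norms tend to zero. As explained after \eqref{airy_system}, it is bounded in $H^1$ on bounded intervals on both sides of $0$. A limit satisfies $V_1\in L^2(\R)$, $|V_1^+|=1$, and
\[
V_2=-V_1'/m,\qquad V_1''=m(E-\kappa Y)V_1,\qquad Y\neq0.
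\]
No non-trivial solution of the Airy equation is square integrable on the oscillatory side. If $\kappa>0$, which always holds in case (C), then $V=0$ on $\R_+$. If $\kappa<0$, then $V=0$ on $\R_-$, and $V^+=\Theta V^-=0$. If $\kappa=0$, then necessarily $E>0$ and $V_2^\pm=\pm\sqrt{E/m}\,V_1^\pm$. But in case (S) the matrix $\Theta$ is real and diagonal with determinant one, so $V_1\overline{V_2}$ is continuous at $0$. Thus $V_1^+=0$ in all cases, a contradiction.
\end{proof}

\begin{proposition}\label{prop_pressure}
There is $C>0$ such that $|P^-(a^2)|\le CP^+(a^2)$ for all tangential symbols $a$.
\end{proposition}

\begin{proof}
Let $\psi$ be as in Lemma~\ref{lem_measure} and put $\mathfrak m=\int a^2\dd\mu$. We have $|\fp_-(\psi)|\le C\theta^{-2}\fq_+$. In case (S) this holds because $\Theta$ is diagonal, and in case (C) it follows from the first inequality in \eqref{pqZ}. Hence
\begin{equation}\label{compare}
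|P^-(a^2)|\le C\bigl(P^+(a^2)+2\limsup\theta^{-2}Z_+\bigr).
\end{equation}
Let $0<\delta<1$ and $K=\delta^{-2}$, and form $\hat V$ from $\hat\psi$ as in \eqref{airy_system}. By Lemma~\ref{lem_trace}~$(i)$,
\[
\theta^{-2}Z_+\le K\sum_{|E|\le K}|\hat V_1^+|^2+C\delta\mathfrak m+o(1).
\]
Fix a glancing point $(x_*,\xi_*)$, and write $S(x_*)\xi_*=\kappa\xi_*+\xi_*^\perp$ with $\xi_*^\perp\perp\xi_*$. We apply Lemma~\ref{lem_airy} to $\hat V$ with this $\kappa$, with $m=k+1$, and with $\delta/K$ in place of $\delta$. In case (S) the condition $V^+=\Theta V^-$ holds since $\Theta$ is diagonal. Let $\Sigma=\{|y|<Y_0h^{2/3}\}$, and let $\Pi$ be the positive spectral projection of $D_\Gamma$. By \eqref{airy_system} the two error terms add up to at most
\[
C_\delta h^{-4/3}\|\Pi(\hat g-\kappa y\hat\psi)\|_\Sigma^2+C_\delta h^{-2/3}\|\hat g\|_\Sigma^2 .
\]
Inserting \eqref{g} we obtain
\begin{equation}\label{Z}
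\theta^{-2}Z_+\le C\delta\mathfrak m+C_\delta\|\Pi(\alpha\cdot S\Xi-\kappa)\hat\psi\|^2_\Sigma+o(1).
\end{equation}
Since $\|\Pi\phi\|\le\|(1+hD_\Gamma)\phi\|$, the last norm is at most
\[
\|(\alpha\cdot S\Xi-\kappa-\alpha\cdot\xi_*^\perp)\hat\psi\|_\Sigma+\|(1+hD_\Gamma)(\alpha\cdot\xi_*^\perp)\hat\psi\|_\Sigma .
\]
We estimate these norms by \eqref{rule}. As $\Sigma$ shrinks to $\Gamma$, only glancing points contribute, by Lemma~\ref{lem_measure}~$(iii)$. At such points, and on the eigenspace $\alpha\cdot\xi=1$, the symbols of the two operators act as
\[
\alpha\cdot\bigl(S(x)\xi-S(x_*)\xi_*-\kappa(\xi-\xi_*)\bigr)\quad\text{and}\quad2(\xi-\xi_*)\cdot\xi_*^\perp .
\]
So \eqref{Z} gives
\[
\limsup\theta^{-2}Z_+\le C\delta\mathfrak m+C_\delta\int_{\rm glancing}a^2\bigl(|S(x)\xi-S(x_*)\xi_*|^2+|\xi-\xi_*|^2\bigr)\dd\mu ,
\]
with constants independent of $a$ and $(x_*,\xi_*)$.

On the glancing set, $\xi$ and $S\xi$ are continuous functions of $(X,\zeta)$. Suppose that the diameter of $\supp a$ is small, depending on $\delta$. Choose $(x_*,\xi_*)$ over $\supp a$; if there is no such point, the integral is zero. Then the last term is at most $\delta\mathfrak m$, and \eqref{compare} gives
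\[
|P^-(a^2)|\le CP^+(a^2)+C'\delta\int a^2\dd\mu
\]
with $C,C'$ independent of $\delta$. By a quadratic partition of unity this inequality holds for all $a$. Now let $\delta\to0$.
\end{proof}

\subsection{Absence of trapped waves}

\begin{proposition}\label{prop_noquasi}
Every quasimode satisfies $\|\hat u\|\to0$.
\end{proposition}

\begin{proof}
Otherwise $|\hat u|^2\mathrm dx$ has a non-zero weak limit $\mu_0$ with compact support. Choose a closed ball of radius $r_1>0$ which contains $\supp\mu_0$ and has a point of it on its boundary. We take this point as the origin. For a unit vector $\omega$ we then have
\begin{equation}\label{ball}
2r_1\,\omega\cdot x+|x|^2\le0\quad\text{on }\supp\mu_0 .
\end{equation}
No segment with midpoint $0$ lies in this ball. So a semiclassical measure of $\hat u$ cannot be invariant under the free flow near a point $(0,\xi)$ of its support. Away from $\Gamma$ it is invariant, by the proof of Lemma~\ref{lem_measure}~$(iv)$ with $q=0$. Hence $0\in\Gamma$, and we use the chart and the measures introduced above.

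In case (C) every line through a point of $\Omega_+$ reaches infinity within $\Omega_+$ in at least one direction. Thus $\mu_0(\Omega_+)=0$, and $\mu^+$ is carried by the glancing points. This gives $P^+(a^2)=-\int a^2\,\xi\cdot S\xi\dd\mu^+$. By Proposition~\ref{prop_pressure}, $\mu^+=0$ and $P^\pm=0$. By Lemma~\ref{lem_measure}~$(ii)$ and $(iv)$, $\mu$ is invariant, a contradiction.

Now consider case (S), in which the two sides of $\Gamma$ may be exchanged. Take $(0,\xi^0)\in\supp\mu$ and write $\xi^0=(\zeta^0,\xi^0_3)$ and $\xi^\pm=(\zeta^0,\pm|\xi_3^0|)$. If $(X,\zeta)$ is close to $(0,\zeta^0)$ and $|\xi|=1$, then $\xi$ is close to $\xi^+$ or to $\xi^-$. Put $F(t)=\max\{t,0\}^2$. The identity $\int\cH a\dd\mu=0$ extends to $C^1$-symbols, and cutoffs for large $\zeta$ are irrelevant. There are three cases.

\emph{Case 1: $(\omega\cdot\xi^+)(\omega\cdot\xi^-)>0$.} Let $a$ be $F(\eps+\omega\cdot x-|x|^2-|\zeta-\zeta^0|^2)$ times a fixed cutoff which equals one near $x=0$. By \eqref{ball}, $|x|^2+|\zeta-\zeta^0|^2\le\eps$ on $\supp a\cap\supp\mu$. For small $\eps$ the function $\cH a=(\omega\cdot\xi+O(\sqrt\eps))F'$ has a fixed sign there, and it is non-zero at $(0,\xi^0)$. This contradicts Lemma~\ref{lem_measure}~$(ii)$.

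\emph{Case 2: $(\omega\cdot\xi^+)(\omega\cdot\xi^-)\le0$, and either $\xi_3^0\ne0$, or $\xi^0_3=0$ and $\xi^0\cdot S\xi^0\neq0$.} We claim that, possibly after exchanging the sides, $\mu$ vanishes on $\{X_3>0\}$ over a neighbourhood $\mathcal U$ of $(0,\zeta^0)$. It suffices to join each such point, by the free flow within $\Omega_+$, to a point which violates \eqref{ball}.

If $\xi_3^0\ne0$, we may assume $\omega\cdot\xi^+\ge0\ge\omega\cdot\xi^-$. For a small fixed $t_0>0$ the points $t_0\xi^+$ and $-t_0\xi^-$ violate \eqref{ball}. We flow forward if $\xi$ is near $\xi^+$ and backward if $\xi$ is near $\xi^-$. In both cases $X_3$ increases.

If $\xi_3^0=0$, then $\omega\cdot\xi^0=0$, so both points $\pm t_0\xi^0$ violate \eqref{ball}. We may assume $\xi^0\cdot S\xi^0>0$. Then $X_3$ is convex along all nearby lines, and we flow in a direction in which it does not decrease. This proves the claim.

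Shrink $\mathcal U$ so that $\xi\cdot S\xi>0$ at all glancing points over $\mathcal U$, if there are any. For $a$ supported in $\mathcal U$, Lemma~\ref{lem_measure}~$(iii)$ gives
\[
P^+(a^2)=-\int_{\rm glancing}a^2\,\xi\cdot S\xi\dd\mu^+\le0 .
\]
By Proposition~\ref{prop_pressure}, $P^\pm(a^2)=0$. Hence $\mu$ is invariant over $\mathcal U$, a contradiction.

\emph{Case 3: $\xi_3^0=0$, $\omega\cdot\xi^0=0$, and $\xi^0\cdot S\xi^0=0$.} We use an escape function of the type introduced in \cite{MS}. We may assume $\xi^0=(1,0,0)$, so that $\partial_1^2q(0)=0$. Write $x_\perp=(x_2,x_3)$ and fix $0<\eps<\min\{1/100,1/(6r_1)\}$. For small $\ell>0$ put
\[
W=\frac{1-\zeta_1}{\eps^4\ell^2}+\frac{|x_\perp|^2}{\eps^2\ell^4},\qquad a=F\Bigl(\frac{x_1}\ell+\frac14-W\Bigr)\chi_2(x/\ell),
\]
where $\chi_2\in C_0^\infty(\BB_2)$ equals one on $\BB_1$. Below, $o(\cdot)$ refers to $\ell\to0$. For $|x|\le2\ell$ and $|\xi|=1$ we have $|\partial_1q|\le o(\ell)+C|x_\perp|$ and
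\[
1-\zeta_1=\tfrac12|\xi-\xi^0|^2-\xi_3\partial_1q\ge\tfrac14|\xi-\xi^0|^2-|\partial_1q|^2 .
\]
On $\supp a$ we have $W\le\frac94$. For small $\ell$ this implies $|\xi-\xi^0|\le4\eps^2\ell$ and $|x_\perp|\le3\eps\ell^2$. Since $\omega_1=0$, it follows from \eqref{ball} that $|x|^2\le6r_1\eps\ell^2<\ell^2$ on $\supp a\cap\supp\mu$. So the cutoff $\chi_2$ does not contribute. On the same set $(q''\xi')_1=o(1)$, and therefore
\[
\ell\,\cH\Bigl(\frac{x_1}\ell-W\Bigr)=\xi_1+\frac{\xi_3(q''\xi')_1}{\eps^4\ell}-\frac{2x_\perp\cdot\xi_\perp}{\eps^2\ell^3}\ge1-24\eps-o(1)>0 .
\]
Thus $\cH a\ge0$ on $\supp\mu$, and $\cH a>0$ at $(0,\xi^0)$. This again contradicts Lemma~\ref{lem_measure}~$(ii)$.
\end{proof}

\begin{theorem}\label{thm_uniform}
Let $d\ne\pm4$. Then the following holds for $|\lambda|\ge2$.
\begin{itemize}
\item[$(i)$] If $\eta=0$, then $\|R^\pm_\lambda\|_{w,-w}\le C$.
\item[$(ii)$] If $\Omega_-$ is convex with positive principal curvatures, then $\|R^\pm_\lambda\|_{w,-w}\le C|\lambda|^{2/3}$ whenever $\eta(d-4)\lambda<0$.
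\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_LAP} and \eqref{cutoff} we have to show $\mathcal C(\lambda)=O(\theta^{-2})$ in the situations (S) and (C). Otherwise there is a sequence $u=R^+_\lambda f$ with $\supp f\subset\BB_{r_0-1}$, $\|\hat u\|_{\BB_{r_0}}=1$, and $\|f\|=o(\theta^2)$. By Lemma~\ref{lem_out}, $\mathcal E(r)\le\theta^2$ for $r\ge r_0$, and $\mathcal E(r)=o(\theta^2)$ for $r\ge10r_0$. Cutting off $u$ in $10r_0<|x|<11r_0$ we obtain a quasimode with $\|\hat u\|\ge1$. This contradicts Proposition~\ref{prop_noquasi}.
\end{proof}

\begin{remark}
The exponent in $(ii)$ is not claimed to be optimal; the results of \cite{Ga} suggest $\frac13$. We do not know whether a polynomial bound holds at this end of the spectrum for all $C^2$-surfaces.
\end{remark}

\section{The uniform limiting absorption principle}\label{sec_main}

In this section we combine the preceding results. Let $E_\infty$ be the spectral projection of $A$ for $\{|\lambda|\ge2\}$.

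\begin{theorem}\label{thm_main}
Let $\Gamma$ be the boundary of a bounded $C^2$-domain, let $\eta^2-\tau^2\neq\pm4$, and let $w>\frac12$. Then $R_\lambda^\pm$ exists for all $|\lambda|>1$, and the following assertions are equivalent.
\begin{itemize}
\item[$(i)$] $\eta=0$.
\item[$(ii)$] $\sup_{|\lambda|\ge2}\|R^\pm_\lambda\|_{w,-w}<\infty$.
\item[$(iii)$] There is $C>0$ such that for all $f\in L^2(\R^3)^4$
\begin{equation}\label{smoothing}
\int_\R\|\langle x\rangle^{-w}e^{-itA}E_\infty f\|^2\dd t\le C\|f\|^2 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
The limits exist by Theorem~\ref{thm_LAP}, and $(i)$ implies $(ii)$ by Theorem~\ref{thm_uniform}. If $(ii)$ holds, then Stone's formula gives $\|\langle x\rangle^{-w}E_\infty\mathbf 1_I(A)\|^2\le C|I|$ for all intervals $I$. By Kato's criterion \cite[Theorem~XIII.25]{RS} this is equivalent to $(iii)$.

Let $\eta\ne0$, and without loss of generality $\eta(d-4)>0$. By Theorem~\ref{thm_surface} and \eqref{cutoff}, $\mathcal C(\lambda)$ is unbounded as $\lambda\to\infty$. The cutoff argument in the proof of Theorem~\ref{thm_uniform}, with $\theta=1$, gives normalized $u\in\dom A$ supported in $\BB_{11r_0}$ with $(A-\lambda)u\to0$. Then $e^{-itA}E_\infty u-e^{-it\lambda}u\to0$ uniformly on bounded time intervals, so \eqref{smoothing} fails.
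\end{proof}

For repulsive scalar shells the thresholds can be included.

\begin{corollary}
Let $\eta=0$, $\tau\ge0$, $\tau\ne2$, and $w>1$. Then $R^\pm_\lambda$ exists for all $\lambda\in\R$, one has $\sup_{\lambda\in\R}\|R_\lambda^\pm\|_{w,-w}<\infty$, and \eqref{smoothing} holds without the projection $E_\infty$.
\end{corollary}

\begin{proof}
For $w>1$ the resolvent of the Laplacian is continuous at zero energy as a map between the weighted Sobolev spaces $H^{-1}_w$ and $H^1_{-w}$ \cite[Section~2]{JK}. We have $R_z^0=(A_0+z)(-\Delta+1-z^2)^{-1}$ and $M_z=M_0+z\gamma_0R_0^0G_z$. Hence $R^0_z$, $G_z$, and $M_z$ are continuous at $z=\pm1$ as well. In view of Theorem~\ref{thm_main} and the proof of Theorem~\ref{thm_LAP}, it remains to show that $1+BM_\lambda$ is injective for $|\lambda|\le1$.

If $\phi$ is in the kernel, then $u=G_\lambda\phi$ is locally in $\dom A$. We integrate $\re\langle(D-\lambda)u,\beta u\rangle=0$ and use \eqref{tc} to get
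\[
\int_{\R^3}\bigl(|u|^2-\lambda\langle\beta u,u\rangle\bigr)\dd x+\frac\tau4\|u^++u^-\|_\Gamma^2=0 .
\]
There is no contribution from infinity. For $|\lambda|<1$ the function $u$ decays exponentially. For $\lambda=\pm1$ one has $u=O(|x|^{-1})$ and $(\beta-\lambda)u=O(|x|^{-2})$, so $\langle\beta\alpha_lu,u\rangle=O(|x|^{-3})$. Both terms in the identity are non-negative, and hence $\phi=-\frac\tau2\beta(u^++u^-)=0$.
\end{proof}

\end{document}
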